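\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Trace}}

\begin{document}

\title{Short proofs of the asymptotics of stochastic optimal transport
with at most quadratic growth cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Mikami's main results on stochastic optimal transport
with prescribed endpoint marginals: the short--time asymptotics and the
explosion rate for the cost $|u|^r$, $1\le r<2$, and the long--time
asymptotics of Schr\"odinger's problem. For the latter, we exchange the
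terminal points of two independent samples of the Schr\"odinger coupling.
This bounds its distance from the product coupling in a few lines, and no
stability theorem or mixing rate is needed. The convergence is obtained in
total variation for arbitrary marginals. As a by--product, we prove an
inequality that Mikami left open.
\end{abstract}

\section{Introduction}\label{intro}

Let $d\ge1$, and let $\sigma(t,x)$ be a bounded Borel $d\times d$--matrix
function. Put
$$a:=\sigma\sigma^*,\quad \|\sigma\|^2:=\Tr a,\quad
\kappa_t:=\sup\{\|\sigma(s,x)\|:0\le s\le t,\ x\in\R^d\}.$$
We write $\mathcal P(\R^d)$ for the Borel probability measures on $\R^d$,
$\mathcal P_r(\R^d)$ for those with a finite $r$th moment, and $\Pi(P,Q)$ for
the couplings of $P$ and $Q$. The class $\mathcal A_t(P,Q)$ consists of the
continuous semimartingales, on any filtered probability space, such that
\begin{equation}\label{sde}
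dX(s)=u(s)ds+\sigma(s,X(s))dB(s),\quad X(0)\sim P,\quad X(t)\sim Q,
\end{equation}
with $u$ progressively measurable and $B$ a Brownian motion.

\begin{definition}[Stochastic optimal transport, SOT]
For $r,t>0$ and $P,Q\in\mathcal P(\R^d)$, with $\inf\emptyset:=\infty$,
\begin{align*}
V_r(t,P,Q)&:=\inf_{X\in\mathcal A_t(P,Q)}E\left[\int_0^t|u(s)|^rds\right],\\
{\bf T}_r(P,Q)&:=\inf_{\mu\in\Pi(P,Q)}\int|y-x|^r\mu(dxdy).
\end{align*}
\end{definition}

\begin{definition}[Schr\"odinger's problem]
For $\sigma=\sigma(x)$ invertible and $\xi:\R^d\to\R^d$,
$$V^S(t,P,Q):=\inf_{X\in\mathcal A_t(P,Q)}
E\left[\int_0^t\frac12\left|\sigma(X(s))^{-1}(u(s)-\xi(X(s)))\right|^2ds\right].$$
\end{definition}

Relative entropy is denoted by $H$. We set $\mathcal S(Q):=\int q\log q\,dy$
if $Q(dy)=q(y)dy$, and $\mathcal S(Q):=\infty$ if $Q$ has no density.
Schr\"odinger's problem is studied under the following assumption.

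\medskip\noindent
(A0) $a=a(x)$ is uniformly nondegenerate and of class $C^1_b$, and $Da$ is
uniformly H\"older continuous. $\xi$ is bounded and uniformly H\"older
continuous.
\medskip

The next theorem collects the classical facts that set up the problem. They
concern one fixed time, and they are taken as known in \cite{M} as well.
Beyond textbook probability, we quote nothing else.

\begin{theorem}\label{known}
Assume (A0), and let $t>0$ and $P,Q\in\mathcal P(\R^d)$.

\noindent
(i) (\cite{A67,A68,J75}) The SDE $dX=\xi(X)ds+\sigma(X)dB$ has a unique weak
solution. It is a Markov process with a continuous transition density
$p(t,x,y)$, and for some $C_t\ge1$,
\begin{equation}\label{aronson}
C_t^{-1}\exp(-C_t|x-y|^2)\le p(t,x,y)\le C_t,\quad x,y\in\R^d.
\end{equation}
(ii) (\cite{J74}) Exactly one element $\mu_t=\mu_t(P,Q)$ of $\Pi(P,Q)$ has
the form $\nu_1(dx)p(t,x,y)\nu_2(dy)$ with $\nu_1,\nu_2$ $\sigma$--finite.

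\noindent
(iii) (\cite{F88,L12,L14}) With $R_t(dxdy):=P(dx)p(t,x,y)dy$,
$$V^S(t,P,Q)=\inf\{H(\mu|R_t):\mu\in\Pi(P,Q)\}.$$
(iv) (\cite{C75,RT93}) If this infimum is finite, it is attained at $\mu_t$,
and $H(\pi|R_t)\ge H(\pi|\mu_t)+H(\mu_t|R_t)$ for all $\pi\in\Pi(P,Q)$.
\end{theorem}

Mikami \cite{M} proved three principal results: the comparison of
$t^{r-1}V_r$ with ${\bf T}_r$ as $t\to0$ (Corollary 2.1), the explosion rate
of $V_r$ as $t\to\infty$ (Theorem 2.1), and the long--time limits of $\mu_t$
and $V^S$ (Theorem 2.2). We prove all three, under the same numbers and
without using any lemma proved in \cite{M}.

The main simplification concerns Theorem 2.2. Its proof in \cite{M} rests on
the weak continuity of the solution to Schr\"odinger's functional equation
with respect to the kernel \cite{M21}, on Veretennikov's polynomial mixing
estimate, and on a chain of comparisons between heat kernels at different
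times. We replace the continuity theorem by one change of variables (Lemma
\ref{swap}). After that, it is enough that $p(t,x,\cdot)$ converges for each
fixed $x$, at no particular rate (Lemma \ref{erg}). The kernel comparisons are
replaced by the observation that the stationary process lies in a large ball
at any two given times with probability at least $1/2$ (Lemma \ref{log}).

The symmetry behind Lemma \ref{swap} is known as cyclical invariance. Ghosal,
Nutz and Bernton \cite{GNB} compare rectangles with their permutations and
then differentiate measures to prove a general weak stability theorem. We take
the symmetry from them. Our point is that, when the limit is $P\times Q$, a
single transposition gives a bound in total variation directly. For reversible
diffusions under a curvature condition, and marginals of finite entropy, the
long--time limit was obtained earlier by Conforti and Tamanini \cite{CT},
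using $\Gamma$--convergence. The upper bound for $V^S$ by the product coupling
is the one used in \cite{M}.

For $V_r$ we keep the bridge control and the use of Jensen's inequality from
\cite{M}, and the gain is in the verification. The bridge reaches its target
simply because its drift is integrable, which replaces \cite[Lemma 3.1]{M}.
One tangent--line inequality replaces an optimization over an auxiliary
parameter. For the explosion rate, Littlewood's interpolation between the
first, second and fourth moments replaces the inequalities of Doob and
Burkholder--Davis--Gundy.

Section \ref{main} contains the statements, section \ref{lemmas} three lemmas
for Schr\"odinger's problem, and section \ref{proofs} the proofs.

\section{Main result}\label{main}

We keep the labels of \cite{M} for the assumptions. Fix $T>0$.

\medskip\noindent
(A1,i) $\sigma$ is bounded and continuous on $[0,T]\times\R^d$, and Lipschitz
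continuous in $x$ uniformly in $t$.

\noindent
(A1)' $0<\lambda_m\le\Tr a(t,x)\le\lambda_M<\infty$ on $[0,\infty)\times\R^d$.

\noindent
(A4)' There are $c,M>0$ such that $2\langle\xi(x),x\rangle+\Tr a(x)\le-c$ for
$|x|\ge M$.

\begin{remark}
Assumption (A4) of \cite{M} asks that $\langle\xi(x),x\rangle\le-\rho$ for
$|x|\ge M$, where, for some $\ell>2$,
$$2\rho>\sup_x\Tr a(x)+(\ell-2)\sup_{x\ne0}|x|^{-2}\langle a(x)x,x\rangle.$$
The last term is nonnegative, so (A4) implies (A4)'.
\end{remark}

\subsection{SOT with less than quadratic growth cost}

In this subsection we abbreviate $W_t:=t^{r-1}V_r(t,P,Q)$ and
${\bf T}_r:={\bf T}_r(P,Q)$, and we set $0^0:=1$.

\begin{proposition}\label{two}
Assume (A1,i). For $P,Q\in\mathcal P(\R^d)$ and $t\in(0,T]$,
\begin{align}
W_t&\le{\bf T}_r+\frac{2\kappa_t^r}{2-r}t^{r/2},&&0<r<2,\label{up}\\
{\bf T}_r^{1/r}&\le W_t^{1/r}+\kappa_tt^{1/2},&&1\le r\le2.\label{low}
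\end{align}
\end{proposition}

\begin{corollary}\label{short}
Assume (A1,i), and let $r\in[1,2)$ and $P,Q\in\mathcal P(\R^d)$. The family
$\{W_t\}_{0<t\le T}$ is bounded exactly when ${\bf T}_r<\infty$. In that case,
for $t\in(0,T]$,
\begin{gather}
-r\kappa_t{\bf T}_r^{1-1/r}t^{1/2}\le W_t-{\bf T}_r
\le\frac{2\kappa_t^r}{2-r}t^{r/2},\label{c1}\\
|W_t^{1/r}-{\bf T}_r^{1/r}|\le\left(\frac2{2-r}\right)^{1/r}\kappa_tt^{1/2}.
\label{c2}
\end{gather}
Consequently,
\begin{gather*}
\limsup_{t\to0}t^{-1/2}|W_t-{\bf T}_r|\le2r\kappa_{0+}{\bf T}_r^{1-1/r},\\
\limsup_{t\to0}t^{r/2-1}V_r(t,P,P)\le\frac{2\kappa_{0+}^r}{2-r},\\
\lim_{t\to0}\{V_r(t,P,Q)^{1/r}-(t^{1-r}{\bf T}_r)^{1/r}\}=0,
\end{gather*}
and, for $r<3/2$,
\begin{equation}\label{c3}
\lim_{t\to0}\{V_r(t,P,Q)-t^{1-r}{\bf T}_r\}=0.
\end{equation}
\end{corollary}

Replacing $\sigma$ by $\sqrt\varepsilon\sigma$ in (\ref{c1}) gives the
zero--noise limits of \cite[Corollary 2.4]{M}.

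\begin{theorem}\label{explosion}
Assume (A1)'. For $r\ge1$, $P,Q\in\mathcal P_r(\R^d)$ and $t>0$,
$$V_r(t,P,Q)\ge t^{1-r/2}\left\{C-t^{-1/2}C'
\left(\int|x|^r(P+Q)(dx)\right)^{1/r}\right\},$$
where $C:=(\lambda_m^3/(3\lambda_M^2))^{r/2}$ and
$C':=2r\lambda_M^{(r-1)/2}$. For $r<2$, the right side tends to infinity as
$t\to\infty$.
\end{theorem}

The next estimate is not used in any other proof. It establishes, for
$1\le r<2$, the inequality asked for in \cite[Remark 2.3]{M}.

\begin{proposition}\label{extra}
Assume (A1,i). For $r\in[1,2)$, $P,Q\in\mathcal P(\R^d)$ and $t\in(0,T]$,
$${\bf T}_r\le W_t+\frac{2r\kappa_t^r}{2-r}t^{r/2}.$$
Hence, by (\ref{up}), the limit (\ref{c3}) holds for all $r\in[1,2)$ when
${\bf T}_r<\infty$.
\end{proposition}

\subsection{Schr\"odinger's problem}

\begin{theorem}\label{long}
Assume (A0) and (A4)'. Then $p$ has a unique invariant probability density
$m$, and for all $P,Q\in\mathcal P(\R^d)$,
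\begin{equation}\label{tv}
\lim_{t\to\infty}\mu_t(P,Q)=P\times Q\quad\text{in total variation.}
\end{equation}
If moreover $P,Q\in\mathcal P_2(\R^d)$ and $\mathcal S(Q)$ is finite, then
\begin{gather}
\lim_{t\to\infty}V^S(t,P,Q)=H(Q|m(y)dy)<\infty,\label{value}\\
\lim_{t\to\infty}H(P\times Q|\mu_t(P,Q))=0,\label{ent}
\end{gather}
and for each $T>0$ there is a constant $\overline C_T$, independent of $P$ and
$Q$, with
\begin{equation}\label{bound}
V^S(t,P,Q)\le\mathcal S(Q)+\overline C_T\left(1+\int|x|^2(P+Q)(dx)\right),
\quad t\ge T.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 2.2 and Corollary 2.5 of \cite{M}. There (A4) is
assumed, and (\ref{tv}) for arbitrary marginals is proved in the weak
topology.
\end{remark}

\section{Lemmas}\label{lemmas}

The first lemma is the key step.

\begin{lemma}\label{swap}
Let $\mu(dxdy)=\nu_1(dx)k(x,y)\nu_2(dy)\in\Pi(P,Q)$, where $k>0$ is Borel and
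$\nu_1,\nu_2$ are $\sigma$--finite. Let $(X,Y)$ and $(X',Y')$ be independent,
each with law $\mu$. Then, for every Borel set $A$,
\begin{equation}\label{cross}
|(P\times Q)(A)-\mu(A)|\le
E\left[\left(1-\frac{k(X,Y')k(X',Y)}{k(X,Y)k(X',Y')}\right)^+\right].
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=k(x,y)k(x',y')$, $w':=k(x,y')k(x',y)$ and
$\nu:=\nu_1(dx)\nu_2(dy)\nu_1(dx')\nu_2(dy')$. The law of $(X,Y,X',Y')$ is
$w\nu$, and that of $(X,Y')$ is $P\times Q$. Therefore
\begin{align*}
(P\times Q)(A)&=\int1_A(x,y')\,w\,d\nu,\\
\mu(A)&=\int1_A(x,y)\,w\,d\nu=\int1_A(x,y')\,w'\,d\nu,
\end{align*}
where the last step exchanges the names of $y$ and $y'$. The difference is at
most $\int(w-w')^+d\nu$, which is the right side of (\ref{cross}). For the
opposite sign, replace $A$ by its complement.
\end{proof}

The second lemma is classical: it combines the Krylov--Bogoliubov and
Khasminskii argument \cite{K} with Doob's theorem \cite{D48,KS}. We include a
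proof, by Doeblin's minorization, so that no ergodic theorem has to be quoted.

\begin{lemma}\label{erg}
Assume (A0) and (A4)'. Then $p$ has a unique invariant probability density
$m$. It satisfies $0<m\le C_1$, and for every $x\in\R^d$,
\begin{equation}\label{conv}
\delta_t(x):=\sup_y|p(t,x,y)-m(y)|\to0,\quad t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
{\it Existence.} Start the diffusion $X$ at $0$, and put
$m_t:=t^{-1}\int_0^t{\rm Law}(X(s))ds$ and $K:=\{|x|\le M\}$. For some $b>0$
we have $2\langle\xi(x),x\rangle+\Tr a(x)\le-c+b1_K(x)$. By It\^o's formula,
$0\le E|X(t)|^2\le t(-c+b\,m_t(K))$. So $m_t(K)\ge c/b$, and $m_t$ has a
nonzero vague limit $\tilde m$ along some $t_n\to\infty$. For
$0\le f\in C_c(\R^d)$, the function $g:=\int p(s,\cdot,y)f(y)dy$ is continuous
and nonnegative, and $|\int(g-f)dm_t|\le2s\sup f/t$. Hence
$$\int g\,d\tilde m\le\liminf_{n\to\infty}\int g\,dm_{t_n}=\int f\,d\tilde m.$$
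Thus the image of $\tilde m$ under $p(s,\cdot,\cdot)$ is at most $\tilde m$.
It has the same finite mass, so it equals $\tilde m$. After normalization,
$\tilde m$ has the density $m(y):=\int p(1,x,y)\tilde m(dx)\in(0,C_1]$.

{\it Convergence.} Let $f\in L^1$ with $\int f=0$, and put
$f_t:=\int f(x)p(t,x,\cdot)dx$. Then $\int f_t=0$ and $\|f_t\|_1$ is
nonincreasing. We claim that $\|f_t\|_1\to0$. Since $f\mapsto f_t$ is a
contraction and $m>0$, we may assume, by approximation in $L^1$, that
$|f|\le Nm$ for some $N$. Then $|f_t|\le Nm$. For an arbitrary closed ball
$K$, put
$$\varepsilon:=N\int_{K^c}m,\quad \gamma(y):=\min_{x\in K}p(1,x,y),\quad
\theta:=\int\gamma>0.$$
In the identity
$$f_{t+1}(y)=\int f_t(x)\{p(1,x,y)-1_K(x)\gamma(y)\}dx-\gamma(y)\int_{K^c}f_t,$$
the kernel in braces is nonnegative, with $y$--integral $1-\theta1_K(x)$. So
$$\|f_{t+1}\|_1\le\|f_t\|_1-\theta\int_K|f_t|+\theta\varepsilon
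\le(1-\theta)\|f_t\|_1+2\theta\varepsilon.$$
Hence $\lim_t\|f_t\|_1\le2\varepsilon$, and the claim follows as
$K\uparrow\R^d$. The claim gives the uniqueness of $m$. For $f=p(1,x,\cdot)-m$
it gives (\ref{conv}), because $\delta_{t+2}(x)\le C_1\|f_t\|_1$ by
(\ref{aronson}).
\end{proof}

\begin{lemma}\label{log}
Assume (A0) and (A4)'. For each $T>0$ there is $\overline C_T$ such that
$$|\log p(t,x,y)|\le\overline C_T(1+|x|^2+|y|^2),\quad t\ge T,\ x,y\in\R^d.$$
\end{lemma}

\begin{proof}
The Chapman--Kolmogorov equation and (\ref{aronson}) give $p(t,x,y)\le C_T$.
Choose a ball $K$ with $\int_{K^c}m\le1/4$. The stationary process lies in $K$
at both times $0$ and $s$ with probability at least $1/2$. Since $m\le C_1$,
$$C_1\int_{K\times K}p(s,z,z')dzdz'\ge\int_{K\times K}m(z)p(s,z,z')dzdz'
\ge\frac12,\quad s>0.$$
Splitting $[0,t]$ into intervals of lengths $T/3$, $t-2T/3$ and $T/3$, we get
$$p(t,x,y)\ge\frac1{2C_1}\,\inf_{z\in K}p(T/3,x,z)\,\inf_{z'\in K}p(T/3,z',y).$$
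Now apply the lower bound in (\ref{aronson}) at time $T/3$.
\end{proof}

\section{Proof}\label{proofs}

We begin with two elementary inequalities. For $X\in\mathcal A_t(P,Q)$, let
$I(s):=\int_0^s\sigma(v,X(v))dB(v)$. For $r\ge1$, Jensen's inequality and
(\ref{sde}) give
\begin{equation}\label{jensen}
t^{r-1}E\left[\int_0^t|u(s)|^rds\right]\ge E|X(t)-X(0)-I(t)|^r.
\end{equation}
Also, the convex function $z\mapsto(z^+)^r$ lies above its tangent at $\alpha$:
\begin{equation}\label{tangent}
((\alpha-\beta)^+)^r\ge\alpha^r-r\alpha^{r-1}\beta,\quad\alpha,\beta\ge0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{two}]
For $r\le2$ we have $E|I(t)|^r\le(\kappa_t^2t)^{r/2}$. So (\ref{low}) follows
from (\ref{jensen}) and Minkowski's inequality.

For (\ref{up}), let $(Y,Z)$ have a law in $\Pi(P,Q)$. Take $B$ independent of
$(Y,Z)$, and let the initial $\sigma$--field $\mathcal F_0$ be generated by
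$(Y,Z)$. On $[0,t)$, where the coefficients are Lipschitz in $x$ locally
uniformly in time, solve
$$dX(s)=u(s)ds+\sigma(s,X(s))dB(s),\quad u(s):=\frac{Z-X(s)}{t-s},\quad X(0)=Y.$$
By It\^o's formula, $du(s)=-(t-s)^{-1}\sigma(s,X(s))dB(s)$. Therefore
$$E[|u(s)|^2|\mathcal F_0]\le\frac{|Z-Y|^2}{t^2}+\frac{\kappa_t^2}{t-s}.$$
For every $r\in(0,2)$, the function $z^{r/2}$ is concave and subadditive, so
\begin{equation}\label{cost}
E\left[\int_0^t|u(s)|^rds\,\Big|\,\mathcal F_0\right]
\le t^{1-r}|Z-Y|^r+\frac{2\kappa_t^r}{2-r}t^{1-r/2}.
\end{equation}
The case $r=1$ shows that $\int_0^t|u(s)|ds<\infty$ a.s. As $\sigma$ is
bounded, $X(t):=\lim_{s\uparrow t}X(s)$ exists a.s. It equals $Z$, since
otherwise $|u(s)|=|Z-X(s)|/(t-s)$ would not be integrable. Thus
$X\in\mathcal A_t(P,Q)$. Take expectations in (\ref{cost}), and then the
infimum over the law of $(Y,Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{short}]
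The boundedness criterion is immediate from (\ref{up})--(\ref{low}). The right
inequality in (\ref{c1}) is (\ref{up}). The left one is (\ref{low}) combined
with (\ref{tangent}), for $\alpha={\bf T}_r^{1/r}$ and $\beta=\kappa_tt^{1/2}$.
The $r$th root of (\ref{up}), together with (\ref{low}), gives (\ref{c2}). The
four limits are read off from (\ref{c1})--(\ref{c2}) and ${\bf T}_r(P,P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explosion}]
Let $X\in\mathcal A_t(P,Q)$. We have
$\lambda_ms\le E|I(s)|^2\le\lambda_Ms$. By It\^o's formula,
$E|I(t)|^4\le6\lambda_M\int_0^tE|I(s)|^2ds\le3\lambda_M^2t^2$. By H\"older's
inequality,
$$E|I(t)|\ge\frac{(E|I(t)|^2)^{3/2}}{(E|I(t)|^4)^{1/2}}\ge C^{1/r}t^{1/2}.$$
With $A:=(\int|x|^r(P+Q)(dx))^{1/r}$, we also have $E|X(t)-X(0)|\le2A$. So
(\ref{jensen}) and Jensen's inequality yield
$$t^{r-1}V_r(t,P,Q)\ge\left((C^{1/r}t^{1/2}-2A)^+\right)^r.$$
Apply (\ref{tangent}), and use $C^{1/r}\le\lambda_M^{1/2}$.
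\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Let $m$ be given by Lemma \ref{erg}, and put $k_t(x,y):=p(t,x,y)/m(y)$.
Absorbing $m$ into $\nu_2$, we can apply Lemma \ref{swap} to $\mu_t$ with
$k=k_t$. Each of the four pairs in (\ref{cross}) has a law in $\Pi(P,Q)$. For
every $\pi\in\Pi(P,Q)$ and $\varepsilon,\eta>0$,
$$\pi(|k_t-1|>\varepsilon)\le P(\delta_t>\varepsilon\eta)+Q(m<\eta).$$
The right side does not involve $\pi$. It tends to $0$ as $t\to\infty$ and then
$\eta\to0$, by (\ref{conv}) and $m>0$. So all four factors in (\ref{cross})
tend to $1$ in probability. The integrand there lies in $[0,1]$, so its
expectation tends to $0$. This proves (\ref{tv}).

Now let $P,Q\in\mathcal P_2(\R^d)$ with $\mathcal S(Q)$ finite, and put
$p_t(y):=\int p(t,x,y)P(dx)$. In Theorem \ref{known}, (iii), passing to second
marginals does not increase the entropy, and $P\times Q$ is admissible. Hence
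$H(Q|p_t(y)dy)\le V^S(t,P,Q)\le H(P\times Q|R_t)$, that is,
\begin{equation}\label{sandwich}
-\int\log p_t\,dQ\le V^S(t,P,Q)-\mathcal S(Q)
\le-\int\log p(t,x,y)P(dx)Q(dy).
\end{equation}
Lemma \ref{log} turns the right inequality into (\ref{bound}). By Lemmas
\ref{erg}--\ref{log} and dominated convergence, the right side of
(\ref{sandwich}) tends to the finite number $-\int\log m\,dQ$. For $t\ge1$ we
have $p(t,x,y)\le C_1$, so $p_t\le C_1$ and $p_t\to m$ pointwise. By Fatou's
lemma, the lower limit of the left side is at least the same number. This
proves (\ref{value}). Finally, Theorem \ref{known}, (iv) gives (\ref{ent}):
$$H(P\times Q|\mu_t)\le H(P\times Q|R_t)-V^S(t,P,Q)\to0.\qedhere$$
\end{proof}

The three results of \cite{M} are now proved. It remains to prove the
by--product.

\begin{proof}[Proof of Proposition \ref{extra}]
Let $X\in\mathcal A_t(P,Q)$ have finite cost. By (\ref{low}) we may assume that
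$\kappa:=\kappa_t>0$. For $0<s\le t$, put
$$N(s):=(|X(s)-X(0)|^2+\kappa^2s)^{1/2},\quad F(s):=s^{1-r}N(s)^r.$$
The drift of $N^2$ is at most $2N|u|+2\kappa^2$, and $z^{r/2}$ is concave. By
It\^o's formula, the drift of $F$ is therefore at most
$$r(N/s)^{r-1}|u|-(r-1)(N/s)^r+r\kappa^2s^{1-r}N^{r-2}
\le|u|^r+r\kappa^rs^{-r/2}.$$
Here we used Young's inequality and $N\ge\kappa s^{1/2}$. Moreover, from
$N(s)\le\int_0^s|u(v)|dv+|I(s)|+\kappa s^{1/2}$,
$$EF(s)\le3^{r-1}\left(E\int_0^s|u(v)|^rdv+2\kappa^rs^{1-r/2}\right).$$
So $EF(s)\to0$ as $s\to0$, and $EN(s)^r$ is bounded. On $[\varepsilon,t]$ the
integrand of the martingale part of $F$ is $O(N^{r-1})$, which is square
integrable since $2r-2\le r$. Taking expectations and letting
$\varepsilon\to0$, we obtain
$$t^{1-r}{\bf T}_r\le EF(t)\le E\int_0^t|u(s)|^rds
+\frac{2r\kappa^r}{2-r}t^{1-r/2}.\qedhere$$
\end{proof}

\end{document}
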